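\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\title{Discriminants and the Minimal Ramification Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\maketitle

\begin{abstract}
Let $m(G)$ be the least number of primes, counting the infinite one, that
ramify in a Galois extension of $\QQ$ with group $G$. Bary-Soroker and
Schlank bounded the ramification in specializations of a branched covering
of $\PP^1_\QQ$. Using the Green--Tao--Ziegler theorem, they deduced that
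$m(S_m)\le 4$ and $m(S_m^n)\le n+4$.

We give short, mutually independent proofs of their specialization theorem
and of these bounds. The bounds come out in the sharper form
\[
m(S_m)\le 3\quad\text{and}\quad n\le m(S_m^n)\le n+2,
\]
for all $m\ge2$ and $n\ge1$. Their proof uses explicit trinomials, the
Siegel--Walfisz theorem and Weyl's estimate for exponential sums. It needs
neither the Green--Tao--Ziegler theorem nor Hilbert's irreducibility theorem.
\end{abstract}

\section{Introduction}

This note simplifies two results of Bary-Soroker and Schlank \cite{BS}: their
bounds for symmetric groups, and the general theorem from which they derive
them. After recalling the problem we state both results, and then explain
where the proofs become shorter.

\subsection{The Minimal Ramification Problem}
By a \emph{prime} we mean a prime number or $\infty$. The prime $\infty$
ramifies in a number field if the field is not totally real. For a finite
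group $G\ne1$, write $m(G)$ for the least number of ramified primes in a
Galois extension of $\QQ$ with group $G$. Boston and Markin \cite{BM}
conjecture that $m(G)$ is the number of generators of $G^{ab}$, or $1$ if $G$
is perfect. For symmetric groups this predicts $m(S_m^n)=n$.

Under Schinzel's Hypothesis H, Plans \cite[Remark~3.10]{Plans} obtains from
trinomials $S_m$-extensions with one ramified prime number. Under the same
hypothesis Bary-Soroker, Entin and Fehm \cite{BEF} show that $m(S_m)=1$. The
unconditional results of \cite{BS} are
\begin{equation}\label{eq:BS}
m(S_m)\le 4\qquad\text{and}\qquad
n\le m(S_{m_1}\times\dots\times S_{m_n})\le n+4 .
\end{equation}
The later papers \cite{BEF,Entin} quote the bound $4$, and we know of no
improvement or simpler proof of \eqref{eq:BS}.

\subsection{Main Results}
Our first result contains \eqref{eq:BS}.

\begin{theorem}\label{thm:Sm}
For all $n\ge1$ and $m_1,\dots,m_n\ge2$,
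\[
n\le m(S_{m_1}\times\dots\times S_{m_n})\le n+2 .
\]
In particular, $m(S_m)\le3$ and $n\le m(S_m^n)\le n+2$ for all $m\ge 2$.
\end{theorem}

The second result needs the notation of \cite{BS}. Points of $\PP^1(\QQ)$ are
written $[a:b]$ with coprime integers $a,b$. For a finite set $S$ of primes,
the $S$-adic topology on $\PP^1(\QQ)$ is the one induced from
$\prod_{p\in S}\PP^1(\QQ_p)$, where $\QQ_\infty=\RR$.

A \emph{branched covering} is a finite morphism $\phi\colon C\to\PP^1_\QQ$
from an integral curve. Its fiber over $\zeta\in\PP^1(\QQ)$ is the spectrum
of a $\QQ$-algebra $A^\phi_\zeta$ of dimension $\deg\phi$. A prime $p$ is
\emph{unramified} in $A^\phi_\zeta$ if this algebra is a product of number
fields unramified at $p$. This depends only on $A^\phi_\zeta\otimes\QQ_p$,
and it never holds at a branch point. Let $U(\phi)$ be the set of primes that
ramify in $A^\phi_\zeta$ for every $\zeta\in\PP^1(\QQ)$. A subset of
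$\PP^1(\QQ)$ is \emph{thin} if it is covered by a finite set and finitely many
sets $\psi(C'(\QQ))$, with $\psi\colon C'\to\PP^1_\QQ$ a branched covering of
degree at least $2$.

\begin{definition}\label{def:B}
Let $D_1,\dots,D_r\in\ZZ[t,s]$ be non-associate irreducible forms with
product $D$. Then $B(D_1,\dots,D_r)$ is the least positive integer $B$ for
which some finite set of primes $S_0\ni\infty$ has the following property.
For each finite $S\supseteq S_0$, every nonempty $S$-adic open subset of
$\PP^1(\QQ)$ contains a point $[a:b]$ such that at most $B$ primes outside
$S$ divide $D(a,b)$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.3]{BS}}]\label{thm:spec}
Let $\phi\colon C\to\PP^1_\QQ$ be a branched covering whose branch locus is
cut out by $D=D_1\cdots D_r$, with the $D_i$ as above. Let $\Omega$ be the set
of $\zeta\in\PP^1(\QQ)$ such that at most $B(D_1,\dots,D_r)$ primes outside
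$U(\phi)$ ramify in $A^\phi_\zeta$. Then $\Omega$ is not thin.
\end{theorem}

In \cite{BS} this theorem is also combined with estimates for $B$ to treat
groups other than $S_m$. We do not revisit those applications.

\subsection{Methods}
For Theorem~\ref{thm:spec} we keep the outline of \cite{BS}: impose finitely
many local conditions, then apply Definition~\ref{def:B}. The proof there
uses a normal model of $\phi$ over $\ZZ$ and its branch scheme, the inverse
function theorem over $\QQ_p^{ur}$, and a strong $S$-adic form of Hilbert's
theorem. Here one lemma on discriminants over $\QQ[T]$ does the local work,
and the ordinary form of Hilbert's theorem suffices (\S\ref{sec:spec}).

The larger saving is in Theorem~\ref{thm:Sm}. The $S_m$-extensions of
\cite{BS} are specializations of $x^m-x^{m-1}-T$. As Entin
\cite[\S3.1]{Entin} spells out, one takes $T=p/q$, where $p$, $q$ and
$m^mp+(m-1)^{m-1}q$ are all prime. For $S_m^n$, the proof in \cite{BS} needs
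$n+2$ linear forms in two variables to be prime simultaneously, and so it
needs the Green--Tao--Ziegler theorem. It also needs a study of the
irreducibility of fiber products, and of their sets $U(\phi)$.

We take $T=p/y^m$ instead, with $y$ \emph{any} positive integer. The covering
has ramification index $m$ at infinity, so an $m$th power in the denominator
costs nothing; this principle is familiar from Beckmann \cite{Beckmann}.
After rescaling $x$ we get
\[
f=x^m-yx^{m-1}-p,\qquad
\disc f=\pm p^{m-2}\bigl(m^mp+(m-1)^{m-1}y^m\bigr).
\]
So we only need one prime $p$ for which the last factor is prime for several
values of $y$. The primes up to $X$ outnumber the exceptions in the following
proposition, so almost every $p$ will do.

\begin{proposition}\label{prop:primes}
Fix integers $m\ge2$ and $\beta,n\ge1$. Call a positive integer $k$
\emph{exceptional} if $\gcd(k,\beta)=1$ and $k+\beta y^m$ is prime for at
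most $n$ positive integers $y$. Then the number of exceptional $k\le X$ is
$O(X/(\log X)^2)$.
\end{proposition}

Statements of this kind are not new. They go back to Davenport and Heilbronn
\cite{DH}, and asymptotic formulas for $y^m+k$ with $m$ prime are in
\cite{BZ,BR}. Such averages replace Hypothesis~H in the study of rational
points in \cite{BR,SS}. We prove the proposition in full in
\S\ref{sec:primes}, avoiding singular series by comparing the primes with
integers free of small prime factors, as in the Cram\'er--Granville model
\cite{Granville}. Our contribution is to combine it with the specialization
$T=p/y^m$.

The Galois groups are then read off from the ramified primes
(\S\S\ref{sec:trinomials}--\ref{sec:final}). For one trinomial this is a
classical technique; see Osada \cite{Osada}. Kim and K\"onig \cite{KK} also
generate $S_m^n$ by inertia groups, one factor at a time.

\section{Proof of Theorem~\ref{thm:spec}}\label{sec:spec}
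Besides weak approximation on $\PP^1$, we use three classical facts.
\begin{description}
\item[Krasner's lemma.] If $f\in\QQ_p[x]$ is monic and separable, then
$\QQ_p[x]/(f_1)\cong\QQ_p[x]/(f)$ for all monic $f_1$ of the same degree
close enough to $f$. For $p=\infty$ this says that the number of real roots
is locally constant.
\item[Hilbert's theorem.] Given finitely many branched coverings $\psi_j$,
there are infinitely many $\tau\in\QQ$ at which all the $A^{\psi_j}_\tau$ are
fields \cite[Chapter~3]{SerreTopics}.
\item[The Frobenius--Jordan theorem.] An irreducible polynomial over $\QQ$ of
degree at least $2$ has no root in $\QQ_q$ for infinitely many primes $q$
\cite{SerreJordan}.
\end{description}
Using the last fact to spread one Hilbert specialization over a congruence
class is a standard device; compare Schinzel \cite{Schinzel}. Part~(2) of the
next lemma is a weak form of a theorem of Beckmann \cite{Beckmann}.

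\begin{lemma}\label{lem:local}
Let $\phi$ be a branched covering whose branch locus is cut out by $D$.
\begin{enumerate}
\item[(1)] If $\tau\in\PP^1(\QQ)$ is not a branch point and $p$ is a prime,
then $A^\phi_\zeta\otimes\QQ_p\cong A^\phi_\tau\otimes\QQ_p$ for all $\zeta$
in a $p$-adic neighbourhood of $\tau$.
\item[(2)] There is an integer $M\ge1$ such that, for all $[a:b]$, every
prime number that ramifies in $A^\phi_{[a:b]}$ divides $M\cdot D(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $T=t/s$ and let $R$ be the coordinate ring of $\phi^{-1}(\mathbb{A}^1)$.
It is finite and torsion-free over $\QQ[T]$, hence free. For $w\in R$, let
$f_w(T,x)$ be the characteristic polynomial of multiplication by $w$, and let
$\Delta_w(T)$ be its discriminant. A separable characteristic polynomial is
also the minimal polynomial, so for $\tau\in\QQ$ we have
\begin{equation}\label{eq:mono}
\Delta_w(\tau)\ne0\quad\Longrightarrow\quad
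A^\phi_\tau=R/(T-\tau)R\cong\QQ[x]/(f_w(\tau,x)).
\end{equation}
Let $\pi\in\QQ[T]$ be irreducible with $\pi\nmid D(T,1)$. Then $R/\pi R$ is
\'etale over the infinite field $\QQ[T]/(\pi)$, so it has a primitive element.
Any lift $w\in R$ of this element satisfies $\pi\nmid\Delta_w$.

For (1), we may assume $\tau\in\QQ$ by interchanging $t$ and $s$. Taking
$\pi=T-\tau$ gives $w$ with $\Delta_w(\tau)\ne0$. Now apply \eqref{eq:mono}
and Krasner's lemma.

For (2), we have just seen that every irreducible factor of the greatest
common divisor of the $\Delta_w$ divides $D(T,1)$. Hence there is an identity
\[
D(T,1)^k=\sum_j c_j\Delta_{w_j},\qquad c_j\in\QQ[T].
\]
Let $M_1$ be a common denominator for the coefficients of the $c_j$ and the
$f_{w_j}$. If $p\nmid M_1bD(a,b)$, then $\tau=a/b$ is $p$-integral and
$D(\tau,1)$ is a $p$-adic unit, so some $\Delta_{w_j}(\tau)$ is a unit. By
\eqref{eq:mono}, $A^\phi_\tau$ is defined by a monic $p$-integral polynomial
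with unit discriminant, so $p$ is unramified. Interchanging $t$ and $s$ gives
$M_2$ such that the same holds if $p\nmid M_2aD(a,b)$. As $\gcd(a,b)=1$, we
may take $M=M_1M_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
Let $Z=Z_0\cup\bigcup_j\psi_j(C_j(\QQ))$, where $Z_0$ is finite and the
$\psi_j$ are finitely many branched coverings of degree at least $2$. We must
find a point of $\Omega$ outside $Z$.

Choose $\tau$, not a branch point of $\phi$, at which all the
$A^{\psi_j}_\tau$ are fields. Choose distinct prime numbers $q_j$, unramified
in $A^\phi_\tau$, such that $A^{\psi_j}_\tau$ does not embed in $\QQ_{q_j}$.
Let $S$ consist of the $q_j$, the prime factors of $M$, and the primes in the
set $S_0$ of Definition~\ref{def:B}.

For each $p\in S\smallsetminus U(\phi)$ pick $\tau_p$ with $p$ unramified in
$A^\phi_{\tau_p}$, taking $\tau_{q_j}=\tau$. By Lemma~\ref{lem:local}(1), $p$
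is unramified in $A^\phi_\zeta$ for all $\zeta$ in an open $p$-adic
neighbourhood $V_p$ of $\tau_p$. By the same lemma applied to $\psi_j$, we
may shrink $V_{q_j}$ so that the fibers of $\psi_j$ over it have no
$\QQ_{q_j}$-point, and hence no rational point.

The set $\bigl(\bigcap_pV_p\bigr)\smallsetminus Z_0$ is therefore disjoint
from $Z$. It is $S$-adically open, and nonempty by weak approximation. So it
contains a point $[a:b]$ such that at most $B(D_1,\dots,D_r)$ primes outside
$S$ divide $D(a,b)$. A prime outside $U(\phi)$ that ramifies in
$A^\phi_{[a:b]}$ lies outside $S$ by the choice of the $V_p$, so it divides
$D(a,b)$ by Lemma~\ref{lem:local}(2). Thus $[a:b]\in\Omega$.
\end{proof}

\section{Prime Values of Polynomials}\label{sec:primes}
In this section we prove Proposition~\ref{prop:primes}. Nothing from
\S\ref{sec:spec} is used from here on.

\subsection{Preliminaries}
Put $e(\theta)=e^{2\pi i\theta}$, and let $\|\theta\|$ be the distance from
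$\theta$ to $\ZZ$. Let $\vartheta(k)=\log k$ if $k$ is a prime number, and
$\vartheta(k)=0$ otherwise. The letter $\ell$ denotes a prime number. Besides
Mertens' estimate $\sum_{\ell\le z}1/\ell=\log\log z+O(1)$, we use two
classical results.
\begin{description}
\item[The Siegel--Walfisz theorem.] For $A>0$, $x\ge2$, $q\ge 1$ and
$\gcd(a,q)=1$,
\[
\sum_{k\le x,\ k\equiv a\ (q)}\vartheta(k)
=\frac{x}{\varphi(q)}+O_A\Bigl(\frac{x}{(\log x)^{A}}\Bigr).
\]
See \cite[Corollary~5.29]{IK}.
\item[Weyl's estimate.] There is $c=c(m)>0$ with the following property. If
$0<\delta<1/2$ and $\bigl|\sum_{y=1}^{Y}e(\theta y^m)\bigr|\ge\delta Y$, then
$\|q\theta\|\le\delta^{-c}Y^{-m}$ for some integer $1\le q\le\delta^{-c}$.
This form of the estimate, proved by the usual differencing, is
\cite[Lemma~4.4]{GT}.
\end{description}

Throughout the section $X$ is large, implied constants may depend on
$m,\beta,n$, and
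\[
L=\log X,\qquad z=L^{3c+1},\qquad Y=\lfloor X^{1/m}\rfloor .
\]
Since $z$ is so small, we can sift up to $z$ by truncated
inclusion--exclusion, that is, by Brun's pure sieve.

\begin{lemma}\label{lem:sieve}
For each $\ell\le z$, forbid $\rho(\ell)\le m$ residue classes modulo $\ell$.
Among any $J$ consecutive integers, the number lying in no forbidden class is
\[
J\prod_{\ell\le z}\Bigl(1-\frac{\rho(\ell)}{\ell}\Bigr)
+O\bigl(Je^{-\sqrt L}+e^{L^{2/3}}\bigr).
\]
\end{lemma}

\begin{proof}
Let $d$ run over the divisors of $\prod_{\ell\le z}\ell$. Write $\omega(d)$
for the number of prime factors of $d$, and put
$\rho(d)=\prod_{\ell\mid d}\rho(\ell)$. The number of our integers that are
forbidden modulo every $\ell\mid d$ is within $\rho(d)$ of $J\rho(d)/d$.

Expand both the required count and the product by inclusion--exclusion, and
keep the terms with $\omega(d)<K:=\lceil\sqrt L\rceil$. By Bonferroni's
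inequalities, each truncation error is at most the sum of the absolute values
of the terms with $\omega(d)=K$. So the total error is at most
\[
2J\sum_{\omega(d)=K}\frac{\rho(d)}d+\sum_{\omega(d)\le K}\rho(d)
\le 2J\frac{(m\log z)^K}{K!}+(1+mz)^K .
\]
Since $K!\ge(K/e)^K$ and $\log z\ll\log L$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:primes}}
Put $\lambda=\prod_{\ell\le z}(1-1/\ell)^{-1}$, so that $1\le\lambda\ll L$.
Let $\nu(k)=\lambda$ if $k$ has no prime factor $\ell\le z$, and $\nu(k)=0$
otherwise. Define
\[
g(k)=\nu(k)-\vartheta(k)\qquad\text{for }1\le k\le(\beta+1)X,
\]
and $g(k)=0$ for all other integers. Then $g(k)\ll L$. We show that
\[
E(k)=\sum_{y=1}^Y g(k+\beta y^m)
\]
is large at every exceptional $k\le X$, but small in mean square.

\medskip\noindent\textsc{Part 1:} \emph{If $k\le X$ is exceptional, then
$E(k)\ge Y/L$.}
Let $\rho(\ell)$ be the number of roots of $k+\beta y^m$ modulo $\ell$. The
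values of this polynomial at $y=0$ and $y=1$ are coprime, so
$\rho(\ell)\le\min(m,\ell-1)$. By Mertens' estimate,
$\prod_{\ell\le z}(1-\rho(\ell)/\ell)\gg(\log z)^{-m}$, uniformly in $k$.
Hence Lemma~\ref{lem:sieve} gives
\[
\sum_{y=1}^Y\nu(k+\beta y^m)\gg Y(\log L)^{-m}.
\]
The corresponding sum of $\vartheta$ has at most $n$ nonzero terms, so it is
$O(L)$. The claim follows.

\medskip\noindent\textsc{Part 2:} \emph{For every $A>0$, uniformly in
$q\le z$, in $a$ and in $x$,}
\begin{equation}\label{eq:AP}
\sum_{k\le x,\ k\equiv a\ (q)}g(k)\ll_A XL^{-A}.
\end{equation}
We may assume $2\le x\le(\beta+1)X$. If $\gcd(a,q)>1$, then $\nu$ vanishes on
the progression, which contains at most one prime, so the sum is $O(L)$. If
$\gcd(a,q)=1$, write $k=a+qj$, where $j$ runs over $x/q+O(1)$ consecutive
integers. The condition $\ell\nmid k$ forbids one class of $j$ if
$\ell\nmid q$, and none if $\ell\mid q$. By Lemma~\ref{lem:sieve}, the sum of
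$\nu$ over the progression is
\[
\lambda\,\frac xq\prod_{\ell\le z,\ \ell\nmid q}\Bigl(1-\frac1\ell\Bigr)
+O_A(XL^{-A})=\frac{x}{\varphi(q)}+O_A(XL^{-A}).
\]
By the Siegel--Walfisz theorem, the sum of $\vartheta$ satisfies the same
estimate. This proves \eqref{eq:AP}.

\medskip\noindent\textsc{Part 3:} \emph{We have
$\sum_{k\in\ZZ}E(k)^2\ll XY^2L^{-4}$.}
Put
\[
F(\theta)=\sum_k g(k)e(k\theta),\qquad
W(\theta)=\sum_{y=1}^Ye(-\beta y^m\theta).
\]
Then $\sum_kE(k)e(k\theta)=F(\theta)W(\theta)$, so
$\sum_kE(k)^2=\int_0^1|FW|^2$ by Parseval's identity. The points where
$|W|<YL^{-3}$ contribute at most
\[
Y^2L^{-6}\int_0^1|F|^2=Y^2L^{-6}\sum_kg(k)^2\ll XY^2L^{-4}.
\]
At any other $\theta$, apply Weyl's estimate to $-\beta\theta$ with
$\delta=L^{-3}$. It gives a positive integer $q\le\beta L^{3c}\le z$ with
$\|q\theta\|\le L^{3c}Y^{-m}\le z/X$. Such $\theta\in[0,1]$ form a set of
measure at most $2z^2/X$. Write $\theta=b/q+\eta$ with $b\in\ZZ$ and
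$|\eta|\le z/X$. Splitting $F$ into classes modulo $q$ and summing by parts,
we get from \eqref{eq:AP} that
\[
F(\theta)\ll_A q(1+|\eta|X)XL^{-A}\ll z^2XL^{-A}.
\]
As $|W|\le Y$, these $\theta$ contribute $O_A(XY^2z^6L^{-2A})$. For $A=9c+5$
this is $O(XY^2L^{-4})$.

\medskip\noindent\textsc{Conclusion:}
By Parts 1 and 3, the number of exceptional $k\le X$ is at most
$(L/Y)^2\sum_kE(k)^2\ll XL^{-2}$. \qed

\section{Galois Groups of Trinomials}\label{sec:trinomials}

\begin{lemma}\label{lem:trinomial}
Let $m\ge2$, let $p$ be a prime number, and let $y\ne p-1$ be a positive
integer such that
\[
r=m^mp+(m-1)^{m-1}y^m
\]
is prime. Let $N$ be the splitting field of $f=x^m-yx^{m-1}-p$ over $\QQ$.
Then $N$ is unramified outside $\{p,r,\infty\}$, each inertia group above $r$
is generated by a transposition, and $\Gal(N/\QQ)=S_m$.
\end{lemma}

\begin{proof}
Since $f'=x^{m-2}(mx-(m-1)y)$, we have
\[
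\disc f=\pm m^mf(0)^{m-2}f\Bigl(\frac{(m-1)y}{m}\Bigr)=\pm p^{m-2}r .
\]
This gives the first assertion.

Note that $r>\max(m,p)$. Modulo $r$, zero is not a root of $f$, while $f'$
has at most one nonzero root, counted with multiplicity. So at least $m-2$
roots of $f$ remain simple modulo a given prime of $N$ above $r$, and the
inertia group of that prime fixes them. The inertia group is nontrivial,
because $r$ ramifies in $\QQ(\sqrt{\disc f})\subseteq N$. Hence it is
generated by a transposition.

As $r$ is prime, $p\nmid y$. We have $f\equiv x^{m-1}(x-y)\pmod p$, so
Hensel's lemma gives $f=(x-u)h$ over $\ZZ_p$, with $u$ a unit,
$h\equiv x^{m-1}\pmod p$ and $h(0)=p/u$. Thus $h$ is an Eisenstein
polynomial, and is irreducible over $\QQ_p$. Viewing $N$ inside
$\overline{\QQ}_p$, we see that the stabilizer of $u$ in $\Gal(N/\QQ)$ is
transitive on the other roots.

If $u$ were rational, it would be an integer dividing $p$ and prime to $p$,
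so $u=\pm1$. But $f(1)=1-y-p\ne0$ and $f(-1)=\pm(y+1)-p\neq0$. So
$\Gal(N/\QQ)$ moves $u$, and is therefore doubly transitive. It contains one
transposition, hence all of them, and so it equals $S_m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Sm}}\label{sec:final}
Put $\alpha_i=m_i^{m_i}$ and $\beta_i=(m_i-1)^{m_i-1}$. There are
$\gg X/\log X$ primes $p$ with $\max_im_i<p\le X$, and each of them satisfies
$\gcd(\alpha_ip,\beta_i)=1$ for all $i$. By Proposition~\ref{prop:primes},
only $O(X/(\log X)^2)$ of them make some $\alpha_ip$ exceptional for
$(m_i,\beta_i,n)$. So there is a prime $p$ such that, for every $i$, the
polynomial $\alpha_ip+\beta_iy^{m_i}$ takes at least $n+1$ distinct prime
values at positive integers $y$. We may therefore choose $y_1,\dots,y_n$ in
turn, all different from $p-1$, so that the numbers
\[
r_i=\alpha_ip+\beta_iy_i^{m_i}
\]
are distinct primes. They all exceed $p$.

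Let $N_i$ be the splitting field of $x^{m_i}-y_ix^{m_i-1}-p$, and let
$N=N_1\cdots N_n$. By Lemma~\ref{lem:trinomial}, $N$ is unramified outside
the $n+2$ primes $r_1,\dots,r_n,p,\infty$, and $G=\Gal(N/\QQ)$ is a subgroup
of $\prod_iS_{m_i}$ that maps onto each factor. The prime $r_i$ is unramified
in $N_j$ for $j\ne i$. So an inertia group above $r_i$ contains an element
that is a transposition in the $i$th coordinate and trivial in the others.
The $G$-conjugates of this element generate the $i$th factor. Hence
$G=\prod_iS_{m_i}$, which proves the upper bound.

For the lower bound, note that $\prod_iS_{m_i}$ maps onto $(\ZZ/2\ZZ)^n$. So
any extension with this group contains the square roots of $n$ squarefree
integers that are independent modulo squares. Every prime factor of these
integers ramifies, and $\infty$ ramifies if one of them is negative. They thus
lie in a subgroup of $\QQ^\times/\QQ^{\times2}$ with one generator for each
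ramified prime, and so at least $n$ primes ramify. \qed

\end{document}
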